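\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ov}{\overline}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\AD}{AD}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\sgn}{sgn}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\title[A short proof of the Lanard--M\'inguez algorithm]{A short proof of the Lanard--M\'inguez algorithm for Aubert--Zelevinsky duality}
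\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lanard and M\'inguez found a recursive algorithm that computes the Aubert--Zelevinsky duality of the $p$-adic groups $\SO_{2n+1}$ and $\Sp_{2n}$ on Langlands data. We give a shorter proof of their theorem, for all irreducible representations. After a stabilization, a step of the algorithm either moves a Zelevinsky segment through a standard module, or comes from a map of Grothendieck groups that commutes with Jacquet functors. The algorithm has to be compared with derivatives only for data that are tempered up to one explicit ladder.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Fix a non-Archimedean local field $F$ of characteristic $0$. Aubert \cite{Au} defined an involution $\pi\mapsto\hat\pi$ on the irreducible smooth representations of a reductive group over $F$. For $\GL_n(F)$ it is Zelevinsky's involution \cite{Z}, which M{\oe}glin and Waldspurger \cite{MW} computed on multisegments.

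Now let $G_n$ be the split group $\SO_{2n+1}(F)$ or $\Sp_{2n}(F)$. Atobe and M\'inguez \cite{AM} showed how to find $\hat\pi$ by taking derivatives of $\pi$ and then undoing them on the dual side. Lanard and M\'inguez \cite{LM} replaced this procedure by a direct recursion
\[
\AD(\m)=\m_1+\AD(\m^\#)
\]
on symmetric multisegments with signs. Their main theorem \cite[Theorem 5.4.1]{LM}, restated as Theorem \ref{thm:main} below, says that $\AD$ computes the duality.

Their proof first shows that $\AD$ is well defined and that $\m_1$ has a maximality property. It then compares $\AD$ with a suitably chosen derivative. This takes seven families of cases in good parity, each with its own subcases, and a parallel analysis in bad parity.

\subsection{}
The purpose of this article is to give a simpler proof. It has three ingredients.

\begin{itemize}
\item \emph{Stabilization.} By adding segments of length one, we may assume that the largest exponent $E$ of $\m$ occurs only once. Then $\m_1$ cannot interact with the dual of $\m^\#$. No maximality property is needed, and well-definedness becomes a corollary.
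\item \emph{Exchange.} If $\m_1$ is the pair formed by $[a,E]$ and its dual, the assertion is that $\m$ is the socle of $Z[a,E]\rtimes\m^\#$. We move $Z[a,E]$ through the standard module of $\m^\#$. It either commutes with a factor or hands its first exponent to it (Lemma \ref{lem:exchange}).
\item \emph{Triangularity.} If $\m_1$ is the single segment $[-E,E]$, the step is not a parabolic induction. However, adding $[-E,E]$ to standard modules is a linear map that commutes with Jacquet functors, and it is enough to compare leading terms.
\end{itemize}

The last two arguments reduce the theorem to what we call \emph{cores}: tempered data with one explicit ladder attached. The computation with derivatives is confined to these. It consists of two tables and five explicit families (Section \ref{sec:cores}).

We use no result proved in \cite{LM}. The external results we need are stated in Sections \ref{sec:prelim} and \ref{sec:der}. They do not include the $L[-1,0]$- and $Z[0,1]$-derivatives, on which \cite{AM} and \cite{LM} both rely. Like those papers, we depend on Arthur's classification \cite{Ar}; see \cite{AGIKMS} for its status.

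\subsection{}
Several of the ideas have precedents. Moving a block far away and bringing it back by derivatives is a device from M{\oe}glin's construction of Arthur packets \cite{Mo}. Baki\'c and Hanzer \cite{BH} move a Zelevinsky segment through a standard module to compute theta lifts, and they point out the link with the first step of \cite{MW}. Our leading term argument is in the spirit of the uniqueness of the crystal of a perfect basis \cite{BK}. It ends with the remark that a permutation of a finite ordered set which lowers no element is trivial. Hazeltine and Lo \cite{HL} used that remark to identify the bad parity algorithm with the Pyasetskii involution.

Bonnel \cite{Bo} describes combinatorially the duals of the operators that add a segment. Our operators $\Theta_a$ are special cases of these duals, but \cite{Bo} takes the theorem of \cite{LM} as an input. Antor and Okada \cite{AO} give a microlocal description of the duality for unipotent parameters. We know of no earlier proof of Theorem \ref{thm:main} other than the one in \cite{LM}.

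\subsection{}
Sections \ref{sec:prelim}--\ref{sec:der} recall the background, the algorithm and the derivatives. Section \ref{sec:strategy} carries out the stabilization. Section \ref{sec:socles} proves the exchange lemma, and Section \ref{sec:core} attaches a core to a datum. Sections \ref{sec:cores}, \ref{sec:open} and \ref{sec:closed} contain the three steps of the induction.

\section{Preliminaries}\label{sec:prelim}

All representations are smooth, complex and of finite length. Normalized parabolic induction is written $\times$ and $\rtimes$.

\subsection{General linear groups}
For a unitary supercuspidal representation $\rho$ of some $\GL_d(F)$, put $\rho_x=\rho|\det|^x$. The segment $\Delta=[b,y]=\{\rho_b,\rho_{b+1},\dots,\rho_y\}$ \emph{begins} at $b$ and \emph{ends} at $y$; it is empty if $y<b$. It is \emph{positive}, \emph{centered} or \emph{negative} according to the sign of $b+y$. Put $\Delta^-=[b,y-1]$ and ${}^-\Delta=[b+1,y]$. The contragredient, or \emph{dual}, is $\Delta^\vee$; it equals $[-y,-b]$ if $\rho$ is self-dual. Let
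\[
L[b,y]=\soc(\rho_y\times\dots\times\rho_b),\qquad Z[b,y]=\soc(\rho_b\times\dots\times\rho_y).
\]
For a multisegment $\n$, let $\lambda(\n)$ be the product of the $L(\Delta)$, $\Delta\in\n$, in order of increasing beginnings. Ordering by ends or by centers gives the same representation. It has a simple socle $L(\n)$. We use the following facts.

\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} \cite[\S\S6--9]{Z} Each constituent of $\lambda(\n)$ is some $L(\n')$, where $\n'$ arises from $\n$ by repeatedly replacing two linked segments with their union and intersection. If no segment of $\n$ is linked to one of $\n'$, then $L(\n)\times L(\n')$ is irreducible. The semisimplified minimal Jacquet modules of the $L(\n)$ are linearly independent.
\item\label{G2} \cite{BLM} $Z[a,x]\times L[b,y]$ is irreducible unless $y=a-1$ or $b=x+1$.
\item\label{G3} \cite{KKKO}, \cite[\S2]{LaM} If $Y\times Y$ and $Y'$ are irreducible, then $Y\times Y'$ has a simple socle. This applies to $Y=L(\Delta)$ and to $Y=L(\Delta)\times L(\Delta)$.
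\item\label{G4} \cite{MW} Let $\fp$ be a multisegment on one line $\{\rho_{x_0+i}:i\in\Z\}$, with largest end $e$. Choose the shortest segment ending at $e$. Then, as long as possible, choose the shortest segment that ends one step before the previous one and begins strictly before it. Let $x$ be the last end reached, and let $\fp'$ be obtained by replacing each chosen $\Delta$ with $\Delta^-$. Then $\widehat{L(\fp)}=L(\fp^t)$, where $\fp^t=[x,e]+\fp'^{\,t}$.
\end{enumerate}

If $e$ occurs only once in $\fp$, then $L(\fp^t)\into L(\fp'^{\,t})\times L[x,e]$. The duality and the contragredient both turn such an embedding into one with the factors reversed. Hence
\begin{equation}\label{eq:MW}
L(\fp)\into Z[x,e]\times L(\fp'),\qquad L(\fp^\vee)\into L(\fp'^{\,\vee})\times Z[x,e]^\vee .
\end{equation}

\subsection{Classical groups}
A line $\{\rho_{x+i}:i\in\Z\}$ is \emph{ugly} if it is not stable under the contragredient. Otherwise $\rho$ is self-dual and $2x\in\Z$. The line is then \emph{good} if $\rho\boxtimes S_{2|x|+1}$ has the same type as the dual group of $G_n$, and \emph{bad} if not.

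A \emph{datum} is a multisegment $\m=\m^\vee$ in which the centered segments on bad lines have even multiplicity and those on good lines carry signs, equal segments having equal signs. Let $\sgn(\m)$ be the product of the signs, counted with multiplicity. The \emph{support} of $\m$ is the multiset union of its segments, and its \emph{size} is the cardinality of the support. Put $\ov\n=\n+\n^\vee$. Then $\m=\ov\n+\tau$, where $\n=\m^{<0}$ is the negative part and $\tau$ consists of centered segments.

By the Langlands classification and \cite{Ar}, the irreducible representations of the groups $G_n$ correspond to the data that have $\sgn(\m)=1$, trivial determinant, and degree of the right parity. The datum $\tau$ gives a tempered representation, $[-y,y]$ standing for the summand $\rho\boxtimes S_{2y+1}$ of its parameter. The datum $\m$ gives the socle of the standard module $\lambda(\n)\rtimes\tau$. We use the same letter for a datum and its representation, and write $[\m]$ for its class in the Grothendieck group.

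On a good or bad line we put
\[
C_y=[-y,y],\qquad P_y=[1-y,y].
\]
The sign of $C_y$ is $\varepsilon(y)$, and $C_y^\epsilon$ denotes $C_y$ with sign $\epsilon=\pm1$. On a good half-integral line, the empty segment $C_{-1/2}$ is regarded as present with sign $+1$.

\subsection{Words}
Fix a good or bad line. Let $J_yX$ be the coefficient of $\rho_y$ in the semisimplified Jacquet module of $X$. For $w=(w_1,\dots,w_r)$ put $J_w=J_{w_r}\cdots J_{w_1}$. We call $w$ a \emph{word of $X$} if $J_wX\ne0$. For a representation $Y$ of a general linear group, let $\mu_w(Y)$ be the multiplicity of $\rho_{w_1}\boxtimes\dots\boxtimes\rho_{w_r}$ in its minimal Jacquet module. Thus $L[b,y]$ has the single full word $(y,\dots,b)$, and $Z[b,y]$ has the single full word $(b,\dots,y)$. The following facts are standard.

\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} If $w$ is a word of an irreducible $\pi$, then $\pi\into Y\rtimes\pi'$ with $Y$ and $\pi'$ irreducible and $Y$ supported on the letters of $w$.
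\item\label{W2} \cite{T} $J_y(Y\rtimes X)=Y'\rtimes X+Y\rtimes J_yX$, where $Y'$ is the sum of the results of removing $\rho_y$ from the left of $Y$ and $\rho_{-y}$ from the right of $Y$. So a word of $Y\rtimes X$ is a shuffle of a word of $X$, of letters taken from the left of $Y$, and of negatives of letters taken from the right of $Y$.
\item\label{W3} \cite{Au} Extend $\pi\mapsto\hat\pi$ linearly. In the Grothendieck group, $J_{-y}\hat X=\widehat{J_yX}$ and $\widehat{Y\rtimes X}=\hat Y\rtimes\hat X$. Also $Y\rtimes X=Y^\vee\rtimes X$ there.
\item\label{W4} (Casselman's criterion.) No word of a tempered representation has negative sum.
\end{enumerate}

\subsection{Tempered representations}
Let $\tau$ be tempered.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} \cite{Ar} If $C$ is centered, $L(C)\rtimes\tau$ is the direct sum of the data $\tau+\ov C$ over all ways of extending the signs of $\tau$.
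\item\label{T2} \cite[\S4]{At1} On a good line, $J_y\tau=0$ if $y<0$ or $C_y\notin\tau$. Suppose that $C_y$ has multiplicity $m\in\{1,2\}$ and sign $\epsilon$, and put $\tau_0=\tau-mC_y$. If $y=0$, then $J_y\tau$ is $0$ for $m=1$ and $[\tau_0]$ for $m=2$. If $y>0$, it is $[\tau_0+C_{y-1}^\epsilon]$ for $m=1$, and
\[
L(P_y^\vee)\rtimes\tau_0+[\tau_0+C_y^\epsilon+C_{y-1}^\epsilon]-[\tau_0+C_y^{-\epsilon}+C_{y-1}^{-\epsilon}]
\]
for $m=2$. A term with conflicting signs is zero.
\item\label{T3} \cite[Proposition 5.4]{AM} On a good line put
\begin{align*}
\sigma_z&=C_{1/2}+\dots+C_z, &\varepsilon(y)&=(-1)^{y+1/2},\\
\tau^\epsilon_{n,z}&=nC_0+C_1+\dots+C_z\quad(n\ge1), &\varepsilon(y)&=(-1)^y\epsilon.
\end{align*}
In the notation of Paragraph \ref{sub:line}, the duality fixes $\sigma_z$, and fixes $\tau^\epsilon_{n,z}$ for $n$ odd. For $n$ even it sends $\tau^\epsilon_{n,0}$ to $\tau^{-\epsilon}_{n,0}$, and $\tau^\epsilon_{n,z}$ to $\tau^{-\epsilon}_{n-1,z-1}+\ov{[0,z]}$ if $z\ge1$.
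\end{enumerate}

\subsection{Reduction to one line}\label{sub:line}
Let $\ell$ be the union of a line and its contragredient, and let $\pi$ be irreducible. By \cite[Theorem 9.3]{J}, there is a unique irreducible $\pi_\ell$ whose cuspidal support has its general linear part in $\ell$ and such that $\pi\into Y\rtimes\pi_\ell$ with $Y$ supported outside $\ell$. The map $\pi\mapsto\pi_\ell$ commutes with the duality. It keeps the negative segments on $\ell$, drops the other ones, and replaces the tempered part $\tau$ with $\tau_\ell$.

One passes from $\tau$ to $\tau_\ell$ by using \ref{T1} and the case $m=1$ of \ref{T2} outside $\ell$ as long as possible. So $\pi$ and $\pi_\ell$ have the same datum on $\ell$, and to compute the duality we may assume that $\pi=\pi_\ell$. The datum $\kappa$ of $\pi$ outside $\ell$ is then that of its supercuspidal representation of the classical group. It is unchanged by the duality, and by induction and Jacquet functors on $\ell$. The same descent, run on all lines, shows that the cuspidal support determines the support of the datum. In particular the duality preserves supports.

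Let $\ell$ be good or bad, and let $B$ be the set of all data on $\ell$. Whether $\m+\kappa$ is the datum of a representation depends only on $\sgn(\m)$ and on the parity of the multiplicity of $\rho_0$ in the support of $\m$. A suitable $\kappa$ exists for each value of these two invariants. For $\SO_{2n+1}$, take $0$, or $\chi\boxtimes S_2$ with sign $-1$ for a quadratic character $\chi\neq\rho$. For $\Sp_{2n}$, take a sum of distinct irreducible orthogonal Weil group representations other than $\rho$, with suitable signs. This is possible because every nontrivial quadratic character is the determinant of infinitely many of dimension $2$.

Fix one $\kappa$ for each value of the invariants, using the given one for the value attached to $\pi$, and drop it from the notation. Then $B$ is a set of irreducible representations, stable under the duality.

\section{Definition of the algorithm}\label{sec:algo}

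We restate the definition of \cite[\S5]{LM}, indexing the chosen segments by their ends. The map $\AD$ acts separately on each $\ell$.

\subsection{The ugly case}
Here $\m=\ov\fp$ with $\fp$ on one line, and $\AD(\m)=\ov{\fp^t}$.

\subsection{The bad case}
In the bad and good cases, $\AD(0)=0$ and $\AD(\m)=\m_1+\AD(\m^\#)$. The data $\m_1$ and $\m^\#$ are built from a sequence $\Delta_e,\Delta_{e-1},\dots,\Delta_a$ of segments of $\m$, where $e$ is the largest end and $\Delta_y$ ends at $y$. We call it \emph{the sequence of $\m$}.

In the bad case the sequence is chosen as in \ref{G4}, except that a segment of multiplicity one may not be chosen after its dual. We put $\m_1=\ov{[a,e]}$, and obtain $\m^\#$ by replacing each $\ov{\Delta_y}$ with $\ov{\Delta_y^-}$. All sequences in the bad case are called \emph{open}.

\subsection{The good case}
If $C_y$ has multiplicity $m$, label $\lfloor m/2\rfloor$ copies $C_y^\ge$, as many copies $C_y^\le$, and the remaining copy, if any, $C_y^=$. We write $C_y^*$ for either $C_y^\ge$ or $C_y^=$. Order the segments ending at $y$ by their beginnings, with $C_y^\ge\succ C_y^=\succ C_y^\le$. Then $\Delta_e$ is the largest segment ending at $e$, and $\Delta_y$ is the largest admissible segment ending at $y$. The admissible segments are:
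\begin{itemize}
\item after $P_{y+1}$: the negative ones, $C_y^=$ and $C_y^\le$;
\item after $C_{y+1}^*$: the negative ones, and also $C_y^=$ and $C_y^\le$ if $\varepsilon(y)=-\varepsilon(y+1)$;
\item after any other $\Delta_{y+1}$: those that begin strictly before it.
\end{itemize}
The sequence stops, and is called \emph{closed}, if it reaches $C_0^*$, or $P_{1/2}$, or $C_{1/2}^*$ with sign $-1$. (This is the case $\varepsilon_0=-1$ of \cite{LM}.) Otherwise it stops when nothing is admissible, and is called \emph{open}.

If the sequence is open, $\m_1=\ov{[a,e]}$. If it is closed, $\m_1=C_e$, with sign $(-1)^{N+1}\varepsilon(0)$ if $a=0$ and $(-1)^N$ if $a=1/2$. Here $N$ is the number of nonempty centered segments of $\m$.

The datum $\m^\#$ is obtained as follows.
\begin{itemize}
\item A term $C_y^*$ is replaced with $C_{y-1}$, and all copies of $C_{y-1}$ get the sign that $C_y$ has in $\m$.
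\item For any other term $\Delta$, the pair $\ov\Delta$ is replaced with $\ov{\Delta^-}$. But if a non-centered $\Delta$ and its dual are both terms, a single pair $\ov\Delta$ is replaced with $\ov{{}^-\Delta^-}$.
\item If $P_y$ is followed by a centered term, the sign of $C_{y-1}$ is reversed.
\item Finally, if the sequence is closed, all signs are reversed.
\end{itemize}
The definition in \cite{LM} also assigns a sign when a term $P_y$ creates a segment $C_{y-1}\notin\m$. This never happens, because $P_y$ is then followed by $P_y^\vee$.

\begin{lem}\label{lem:sign}
If the sequence is closed, the sign of $\m_1$ is $\sgn(\m)\sgn(\m^\#)$.
\end{lem}

\begin{proof}
If no term is centered, only the final reversal affects the signs, and it contributes $(-1)^N$. Otherwise let $C_k,\dots,C_a$ be the centered terms, and consider the effect of the step before the final reversal. Each $C_y$ with $a\le y<k$ keeps its odd multiplicity and changes sign. The segment $C_k$ either loses one copy or passes from odd to even multiplicity. So $\sgn$ is multiplied by $(-1)^{k-a}\varepsilon(k)=\varepsilon(a)$, and $N$ changes parity. The final reversal contributes $(-1)^{N+1}$. It remains to note that $\varepsilon(a)=-1$ if $a=1/2$.
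\end{proof}

\subsection{Main theorem}

\begin{thm}[Lanard--M\'inguez]\label{thm:main}
The map $\AD$ is well defined. If $\pi$ is an irreducible representation of $G_n$ with datum $\m$, then the datum of $\hat\pi$ is $\AD(\m)$.
\end{thm}

By Paragraph \ref{sub:line} we may assume that $\pi=\pi_\ell$. If $\ell$ is ugly, the representation with datum $\ov\fp+\kappa$ is $L(\fp)\rtimes\kappa$ \cite[Proposition 2.6, Remark 2.7]{AM}, and the theorem follows from \ref{W3} and \ref{G4}. From now on $\ell$ is good or bad, and all data lie in $B$.

\section{The theory of derivatives}\label{sec:der}

\subsection{Nonzero exponents}
For $y\ne0$ we define a partial map $d_y$ on $B$. List the segments of $\m$ that end at $y$ or $y-1$ by increasing beginning, putting those that end at $y$ first in case of a tie. Write ``)'' for a segment ending at $y$ and ``('' for one ending at $y-1$.

If $y>0$, let $(m,t,m')$ be the multiplicities of $C_y$, $P_y$ and $C_{y-1}$. We call this triple the \emph{state} of $\m$ at $y$. On a good line, consider the condition
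\begin{equation}\tag{$*$}
m>0,\quad m'>0\quad\text{and}\quad\varepsilon(y)\varepsilon(y-1)=(-1)^{t+1}.
\end{equation}
The segments $C_y,P_y^\vee,P_y,C_{y-1}$ form a consecutive \emph{block} of the list. Replace this block with $m-\delta$ closing brackets followed by $m'-\delta$ opening ones. Here $\delta=1$ if the line is good and $(*)$ holds, $\delta=-1$ if the line is bad and $t$ is odd, and $\delta=0$ otherwise.

Now cancel matching brackets. If no ``)'' survives, $d_y\m$ is undefined and $\m$ is \emph{$y$-reduced}. Otherwise consider the last surviving ``)''. If it stands for a segment $\Delta$ outside the block, $d_y$ \emph{shortens} $\Delta$, that is, it replaces $\ov\Delta$ with $\ov{\Delta^-}$. If it lies in the block, $d_y$ makes one of the following moves:
\[
\begin{array}{lll}
\alpha: & C_y\mapsto C_{y-1} & \text{if the line is good, $(*)$ fails and $t=0$;}\\
\beta: & 2C_y\mapsto\ov{P_y} & \text{if the line is good and $(*)$ holds, or it is bad and $t$ is even;}\\
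\gamma: & \ov{P_y}\mapsto 2C_{y-1} & \text{in the remaining cases.}
\end{array}
\]
On a good line the new copies of $C_{y-1}$ have sign $(-1)^t\varepsilon(y)$. Note that $d_y$ preserves $\sgn$.

The next statement is \cite[Proposition 6.1, Theorems 7.1 and 7.4]{AM}, written in the symmetric notation of \cite{LM} and one bracket at a time.

\begin{thm}[Atobe--M\'inguez]
Let $r$ be maximal such that $J_y^r\m\neq0$. Then $d_y$ can be applied exactly $r$ times to $\m$, and $J_y^r\m$ is a multiple of $[d_y^r\m]$.
\end{thm}

An irreducible representation is determined by $r$ and this highest derivative \cite[\S3.2]{AM}. Hence $d_y$ is injective and, by \ref{W3},
\begin{equation}\label{eq:dual}
\widehat{d_y\m}=d_{-y}\hat\m,
\end{equation}
one side being defined exactly when the other is.

\subsection{The exponent zero}
Suppose that the line is integral and that no segment of $\m$ ends at $-1$. Let $\m^\circ$ be obtained by shortening all negative segments that end at $0$ and deleting as many pairs $2C_0$ as possible.

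\begin{lem}\label{lem:zero}
If no segment of $\m$ or of $\hat\m$ ends at $-1$, then $\widehat{\m^\circ}=(\hat\m)^\circ$.
\end{lem}

\begin{proof}
Let $I$ be the standard module of $\m^\circ$. By \ref{W2} and \ref{T2}, $J_0I=0$. We have $L[b,0]\into\rho\times L[b,-1]$, and $\rho$ commutes with $L(\Delta)$ for every negative segment $\Delta$ of $\m$. Together with \ref{T1}, this gives $\m\into\rho^r\rtimes I$ for some $r$.

The part of the Jacquet module of $\rho^r\rtimes I$ whose general linear support is that of $\rho^r$ is filtered by copies of $\rho^r\boxtimes I$. The corresponding part for $\m$ is a nonzero subrepresentation, so it contains $\rho^r\boxtimes\m^\circ$. Thus $\m^\circ$ occurs in $J_0^r\m$, while $J_0^{r+1}\m=0$. The highest derivative is isotypic \cite[Proposition 2.7]{At2}, so $J_0^r\m$ is a multiple of $[\m^\circ]$. Apply the same argument to $\hat\m$ and use \ref{W3}.
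\end{proof}

\section{The strategy of the proof}\label{sec:strategy}

\subsection{}
Fix an exponent $E\ge2$ on the line. Let $B_{<E}$ be the set of data supported in the open interval $(-E,E)$. Let $B_E$ be the set of data whose largest end is $E$ and in which exactly one segment ends at $E$. For $0<x\le E+1$ put
\[
\fs_x=\ov{[x,x]}+\ov{[x+1,x+1]}+\dots+\ov{[E,E]}.
\]

\begin{thm}\label{thm:stable}
Every $\m\in B_E$ satisfies
\begin{equation}\tag{H}
\hat\m=\widehat{\m^\#}+\m_1 .
\end{equation}
\end{thm}

We prove this by induction on the size of $\m$. For a given size, we treat first the cores (Section \ref{sec:cores}), then all data with an open sequence (Section \ref{sec:open}), and then all data with a closed sequence (Section \ref{sec:closed}).

\begin{proof}[Proof that Theorem \ref{thm:stable} implies Theorem \ref{thm:main}]
Let $\m\neq0$ have largest end $e$. Put $E=e+2$ and $\m^+=\m+\fs_{e+1}\in B_E$. The sequence of $\m^+$ consists of two segments of length one followed by the sequence of $\m$. (It does not go on to $-e-1$, by Lemma \ref{lem:split} below, because $\fr(\m^+)$ is supported in $[-e,e]$.) So $(\m^+)^\#=\m^\#$, and $(\m^+)_1$ is $\m_1$ with $e$ replaced by $E$.

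Since $\m=d_{-e-1}d_{-e-2}\m^+$, we deduce from \eqref{eq:dual} and (H) that
\[
\hat\m=d_{e+1}d_{e+2}\bigl(\widehat{\m^\#}+(\m^+)_1\bigr).
\]
In particular both derivatives are defined. Each has only one segment on which to act, and lowers its end by one. Hence $\hat\m=\widehat{\m^\#}+\m_1$, and the signs in this sum are compatible. By induction on the size, $\AD(\m)$ is well defined and equals $\hat\m$.
\end{proof}

\section{Socles of induced representations}\label{sec:socles}

\subsection{Negative segments}

\begin{lem}\label{lem:socle}
Let $W$ be a representation of a standard Levi subgroup, with a simple socle. Suppose that the part of the Jacquet module of $\operatorname{Ind}W$ having the cuspidal support of $W$ is $W$ itself. Then $\operatorname{Ind}W$ has a simple socle.
\end{lem}

\begin{proof}
Taking this part is an exact functor. By Frobenius reciprocity it kills no nonzero subrepresentation of $\operatorname{Ind}W$. So two distinct irreducible subrepresentations would give two nonzero subrepresentations of $W$ with zero intersection.
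\end{proof}

For a word $w$, let $\|w\|$ be the pair (sum of the letters, length), and order these pairs lexicographically. For a multisegment $\n$, define $\|\n\|$ in the same way from its support.

\begin{lem}\label{lem:lead}
Let $\n$ be a negative multisegment, and let $W$ be a representation whose constituents are among those of $\lambda(\n)$. Let $\|w\|\le\|\n\|$, and suppose that no word of $X$ formed from letters of $w$ has negative sum. Then $J_w(W\rtimes X)=\mu_w(W)X$. In particular it vanishes if $\|w\|<\|\n\|$.
\end{lem}

\begin{proof}
By \ref{W2}, a negative segment $\Delta$ contributes to a word a final part of $\Delta$ and the negative of an initial part. Every nonempty initial part of $\Delta$ has negative sum. So the contribution has larger sum than $\Delta$, unless it is the whole of $\Delta$ taken from the left. Since $X$ contributes a nonnegative sum, $\|w\|\le\|\n\|$ forces this for every segment, and forces $X$ to contribute nothing.
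\end{proof}

Take $X=\tau$ tempered, as \ref{W4} allows. There are three consequences.

\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} If $W$ has simple socle $L(\n')$, then $W\rtimes\tau$ has simple socle $\ov{\n'}+\tau$, by Lemma \ref{lem:socle}.
\item\label{N2} The class of $L(\n)\rtimes\tau$ is $[\ov\n+\tau]$ plus terms $[\m]$ with $\|\m^{<0}\|>\|\n\|$. Indeed, $\m$ has a word $w$ with $\|w\|=\|\m^{<0}\|$, and the socle accounts for all words with $\|w\|\le\|\n\|$.
\item\label{N3} If $\Delta$ is negative and $\m=\ov\n+\tau$, then $L(\Delta)\rtimes\m$ and $L(\Delta)\times L(\Delta)\rtimes\m$ have simple socles, by \ref{G3} and \ref{N1}. The first socle, written $S_\Delta\m$, is $\ov{\n'}+\tau$ with $L(\n')=\soc(L(\Delta)\times L(\n))$. By \ref{G1}, some segment of $\n'$ contains $\Delta$.
\end{enumerate}
If $\Delta$ is empty, $S_\Delta$ is the identity.

\subsection{The operators $\Theta_a$}
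Let $-E<a\le E$, and let $X$ have all its constituents in $B_{<E}$. In a word of $Z[a,E]\rtimes X$, the letter $E$ can only come from the left of $Z[a,E]$, after $a,\dots,E-1$. So Lemma \ref{lem:socle} gives:
\begin{equation}\label{eq:generic}
\text{if $X$ has a simple socle, so has $Z[a,E]\rtimes X$.}
\end{equation}
For $\m\in B_{<E}$, put $\Theta_a\m=\soc(Z[a,E]\rtimes\m)\in B_E$. For $\Pi\in B_E$, let $h(\Pi)$ be the earliest position of the letter $E$ in a word of $\Pi$, or $\infty$ if it never occurs.

\begin{lem}\label{lem:theta}
\begin{enumerate}
\item We have $h(\Theta_a\m)=E-a+1$. The other constituents of $Z[a,E]\rtimes\m$ have larger $h$.
\item The dual of $\Theta_a\m$ is $\hat\m+\ov{[a,E]}$. In particular $\Theta_a$ is injective.
\item If $\Pi\in B_E$ and $h(\Pi)=E-a+1$, then $\Pi$ is in the image of $\Theta_a$.
\end{enumerate}
\end{lem}

\begin{proof}
For $w=(a,\dots,E)$ we have $J_w(Z[a,E]\rtimes\m)=[\m]$. So $w$ is a word of exactly one constituent, which is the socle. This gives (1).

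The datum $\hat\m+\ov{[a,E]}$ embeds in $L[-E,-a]\rtimes\hat\m$. By \ref{W3}, its dual is a constituent of $Z[a,E]\rtimes\m$ having the word $w$. This gives (2).

In (3), $\hat\Pi$ has a word containing $-E$. That word does not contain $E$, since $\hat\Pi\in B_E$. By \ref{W1}, $\hat\Pi\into L[-E,-a']\rtimes\m'$ for some $a'>-E$ and $\m'\in B_{<E}$. Hence $\hat\Pi=\m'+\ov{[a',E]}$ and $\Pi=\Theta_{a'}\widehat{\m'}$. By (1), $a'=a$.
\end{proof}

\begin{lem}[Exchange]\label{lem:exchange}
Let $\m\in B_{<E}$, and let $\Delta=[b,y]$ be negative, with $b>-E$.
\begin{enumerate}
\item If $y\ne a-1$, then $\Theta_aS_\Delta\m=S_\Delta\Theta_a\m$.
\item If $y=a-1$ and $\m$ is in the image of $S_\Delta$, then $\Theta_aS_\Delta\m=S_\Delta\Theta_a\m$.
\item Suppose that $y=a-1$, that $[b,a]$ is negative, and that no negative segment of $S_\Delta\m$ contains $[b,a]$. Then $\Theta_aS_\Delta\m=S_{[b,a]}\Theta_{a+1}\m$. Here $\Delta$ may be empty, that is, $b=a$.
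\end{enumerate}
\end{lem}

\begin{proof}
Write $Z=Z[a,E]$ and $L=L(\Delta)$. By \ref{N3} and \eqref{eq:generic}, $Z\times L\rtimes\m$ has simple socle $\Pi=\Theta_aS_\Delta\m$. In (1), $Z\times L\simeq L\times Z$ by \ref{G2}, so this representation also contains $S_\Delta\Theta_a\m$.

Now let $y=a-1$, and put $Y=L([b,a]+[a+1,a+1]+\dots+[E,E])$. By \eqref{eq:MW} and the definition of $Y$,
\[
Y\into Z\times L,\qquad Y\into L[b,a]\times Z[a+1,E].
\]

For (2), write $\m=S_\Delta\m_0$. By \ref{N3} and \eqref{eq:generic}, $Z\times L\times L\rtimes\m_0$ has simple socle $\Pi$. It contains $Y\times L\rtimes\m_0$, which is isomorphic to $L\times Y\rtimes\m_0$ by \ref{G1}. The socle of $Y\rtimes\m_0\subset Z\times L\rtimes\m_0$ is $\Theta_a\m$. Hence $\Pi=S_\Delta\Theta_a\m$.

For (3), we have $\Pi\into Y\rtimes\m\into L[b,a]\times Z[a+1,E]\rtimes\m$. So $\Pi=S_{[b,a]}\Pi'$ for some constituent $\Pi'$ of $Z[a+1,E]\rtimes\m$. By \ref{W2}, $h(\Pi')\le h(\Pi)=E-a+1$. Suppose that equality holds. Then $\Pi'=\Theta_a\m'$ for some $\m'$, and $\Pi=\Theta_aS_{[b,a]}\m'$ by (1). So $S_\Delta\m=S_{[b,a]}\m'$, which by \ref{N3} contradicts the hypothesis. Therefore $h(\Pi')\le E-a$, and $\Pi'=\Theta_{a+1}\m$ by Lemma \ref{lem:theta}(1).
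\end{proof}

\section{The core of a datum}\label{sec:core}

\subsection{Definition}
Let $\m\in B_E$ have tempered part $\tau$. The positive terms of its sequence come first; let them be $\Delta_E,\dots,\Delta_{k+1}$, with $k=E$ if there are none. The \emph{core} of $\m$ is the following element of $B_E$:
\[
\fc=\fc(\m)=\begin{cases}\fs_{k+2}+\ov{P_{k+1}}+\tau&\text{if }\Delta_{k+1}=P_{k+1},\\ \fs_{k+1}+\tau&\text{otherwise.}\end{cases}
\]
In $\m^{<0}$, replace $\Delta_x^\vee$ with ${}^-(\Delta_x^\vee)$ for each $x>k$. We call these new segments \emph{cut}. If $\Delta_{k+1}=P_{k+1}$, discard the cut segment $C_k$. The result is a negative multisegment $\fr=\fr(\m)$, supported in $(-E,E)$. We say that $\m$ is a core if $\fr=0$, so that $\m=\fc$.

\begin{lem}\label{lem:core}
\begin{enumerate}
\item The representation $\lambda(\fr)\rtimes\fc$ has simple socle $\m$. In particular the pair $(\fr,\fc)$ determines $\m$.
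\item If $w$ has its letters in $(-E,E)$ and $\|w\|\le\|\fr\|$, then $J_w\m=\mu_w(L(\fr))\,[\fc]$.
\end{enumerate}
\end{lem}

\begin{proof}
If $k=E$, then $\fc=\tau$, and both claims follow from the definitions and Lemma \ref{lem:lead}. Let $k<E$. Put $C=C_k$ if $\Delta_{k+1}=P_{k+1}$, and let $C$ be empty otherwise. By \eqref{eq:MW},
\begin{equation}\label{eq:ladder}
L(\fc^{<0})\into L(C)\times Z[-E,-k-1].
\end{equation}
So $W=\lambda(\fr)\times L(\fc^{<0})$ embeds in $\lambda(\fr+C)\times Z[-E,-k-1]$. This representation has a simple socle by Lemma \ref{lem:socle}, because $-E$ can be taken from the right only after the rest of $Z[-E,-k-1]$. That socle is $L(\m^{<0})$, by \eqref{eq:MW} applied to the positive part of $\m$. Now (1) follows from \ref{N1}.

By (1), $\m\into L(\fr)\rtimes\fc$. So (2) follows from Frobenius reciprocity and Lemma \ref{lem:lead}, once we know that $\fc$ has no word of negative sum avoiding $-E$. Suppose that it has one. By \ref{W1}, $\fc$ is in the image of $S_\Delta$ for a negative $\Delta$ avoiding $-E$. By \ref{N3}, the word of $L(\Delta)$ then begins a word of $L(\fc^{<0})$. By \eqref{eq:ladder} it begins the word of $L(C)$, so its sum is nonnegative. This is a contradiction.
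\end{proof}

\subsection{The algorithm in terms of the core}
Let $j$ be the end of the last term in the sequence of $\fc$. The only negative segment that can occur in that sequence is $P_{k+1}^\vee$, so $j\ge0$. By the definition of admissibility, the sequences of $\m$ and $\fc$ have the same terms of index $k,k-1,\dots,j$, and any further terms for $\m$ are negative. One sequence is closed if and only if the other is. In that case $\fc^\#$ is tempered, and
\begin{equation}\label{eq:closed}
\m_1=\fc_1,\qquad \m^\#=\ov\fr+\fc^\#.
\end{equation}

Suppose that the sequences are open. If $\Delta_j$ is $C_j^\le$, or $P_{j+1}^\vee$, or $C_j$ on a bad line, put $b_j=-j$. The negative part of $\fc^\#$ is then $P_j^\vee$, which is empty if $j=0$. In the other cases put $b_j=1-j$; then $\fc^\#$ is tempered. For $u=j-1,j-2,\dots$, and as long as possible, let $\Gamma_u=[b_u,u]$ be the shortest segment of $\fr$ that ends at $u$ and has $b_u<b_{u+1}$. Let $\fr'$ be obtained from $\fr$ by replacing each $\Gamma_u$ with $\Gamma_u^-$.

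\begin{lem}\label{lem:split}
The segment $\Gamma_u$ is defined exactly for $a\le u<j$, and $\m^\#=\ov{\fr'}+\fc^\#$. In particular $a>-E$.
\end{lem}

\begin{proof}
We compare $\Gamma_u$ with $\Delta_u$ by descending induction. The positive terms have distinct beginnings. So the segments ending at $u$ are the same in $\m^{<0}$ and in $\fr$, except that, if there is a positive term $\Delta_x=[-u,x]$, one copy of $[-x,u]$ has been cut to $[1-x,u]$.

\emph{The bad case.} Lengths do not decrease along the sequence. So $\Delta_x$ is not longer than $\Delta_{u+1}$, which gives $1-x\ge b_{u+1}$. Thus a cut segment is never a candidate for $\Gamma_u$. The remaining candidates are exactly the segments admissible after $\Delta_{u+1}$. Hence $\Gamma_u=\Delta_u$.

\emph{The good case.} We claim that $\Gamma_u={}^-\Delta_u$ if $\Delta_u^\vee$ is a term of the sequence, and that $\Gamma_u=\Delta_u$ otherwise, each side existing when the other does.

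Suppose first that $\Delta_{u+1}=\Delta_x^\vee$ for a positive term $\Delta_x=[-u-1,x]$. Then $\Delta_u$ must begin before $-x$, and $\Gamma_u$ before $b_{u+1}=1-x$. If $\Delta_{x+1}=[-u,x+1]$, then $\Delta_u=\Delta_{x+1}^\vee$ and $\Gamma_u={}^-\Delta_u$. If not, no cut segment ends at $u$, and $[-u,x]\notin\m$ by the choice of $\Delta_x$. So $[-x,u]\notin\m$, and the two sets of candidates agree.

In the other cases, $\Delta_u$ and $\Gamma_u$ are both chosen among the negative segments beginning before $b_{u+1}$. The claim is then clear, unless there is a positive term $\Delta_x=[-u,x]$ such that $[-x,u]$ is a candidate and $[1-x,u]$ is not. This means that $b_{u+1}=1-x$. We show that it cannot happen.
\begin{itemize}
\item If $\Delta_{u+1}$ is negative, it is $[1-x,u+1]$. Its dual $[-u-1,x-1]$ is the largest possible successor of $\Delta_x$, so it is $\Delta_{x-1}$. This is the case already treated.
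\item If $\Delta_{u+1}=C_j^\le$, then $\Delta_{j+1}=[1-j,j+1]$, after which $C_j^\ge$ would have been chosen.
\item Otherwise $u+1=j$ and $b_j=1-j$, so $\Delta_j=P_j$. But on a good line $P_j$ either closes the sequence of $\fc$ or has a successor in it.
\end{itemize}
On either kind of line, the formula for $\m^\#$ now follows from its definition.
\end{proof}

\section{Proof for cores}\label{sec:cores}

In this section $\m$ is a core, so $a\ge0$. We assume (H) for all smaller elements of $B_E$ and prove it for $\m$. Write $\fd=\widehat{\m^\#}+\m_1$ for the predicted dual.

\subsection{Cores with a positive derivative}
If the sequence of $\m$ is open and $a>0$, put $y=a$. Otherwise let $y>0$ be any exponent at which $\m$ is not reduced, assuming that there is one.

\begin{lem}\label{lem:tables}
The datum $\m'=d_y\m$ is defined, and one of the following holds.
\begin{enumerate}[label=\textup{(\Alph*)}]
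\item We have $\m'_1=\m_1$ and $\m'^\#=d_y\m^\#$.
\item We have $\m_1=\ov{[y,E]}$, $\m'_1=\ov{[y+1,E]}$ and $\m'^\#=\m^\#$, and $\m^\#$ is $y$-reduced. (For $y=E$, read $\m'_1=0$ and $\m'^\#=\m'$.)
\end{enumerate}
\end{lem}

\begin{proof}
Let $(m,t,m')$ be the state of $\m$ at $y$; here $t=1$ if $\Delta_y=P_y$, and $t=0$ otherwise. Put $q=1$ if $\Delta_{y+1}=C_{y+1}^*$, put $q=2$ if $\Delta_{y+1}=P_{y+1}$, and put $q=0$ otherwise.

Each row of the tables below gives the term $\Delta_y$, the effect of $d_y$ on $\m$, and the term $\Delta'_y$ of the sequence of $\m'$. It then gives the state of $\m^\#$ and the effect of $d_y$ on $\m^\#$. The last column is the common state of $\m'^\#$ and $d_y\m^\#$.

The terms of index larger than $y$ are the same for $\m$ and $\m'$, except that $P_{y+1}$ becomes $[1-y,y+1]$ when $P_{y+1}^\vee$ is shortened. Condition $(*)$ for $\m^\#$ is read from the sign rules. The sign of $C_y$ is reversed if $q>0$; a term $C_y^*$ gives $C_{y-1}$ the old sign of $C_y$; and a term $P_y$ reverses the sign of $C_{y-1}$. For $y=1/2$, the final reversal in a closed sequence has the same effect on $\varepsilon(y)\varepsilon(y-1)$ as the last two rules. So this value needs no separate treatment, and one ignores the third entry of each state.

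\emph{Open sequence with $a=y$.} Rows 1--6 are for good lines and rows 7--9 for bad lines. Condition $(*)$ fails for $\m$ in rows 2 and 3, because the sequence stops.
\[\small
\begin{array}{c|l|c|c|c|c|c}
&\Delta_y&\text{on }\m&\Delta'_y&\m^\#&\text{on }\m^\#&\text{result}\\\hline
1&[y,y],\ y\ge1&\text{shorten}&C_y^*&(m,0,0)&\alpha&(m-1,0,1)\\
2&C_y^*,\ q=0&\alpha&C_y^*&(m-1,0,m'+1)&\alpha&(m-2,0,m'+2)\\
3&C_y^=,\ q>0&\alpha&C_y^\le&(m+q-1,0,m'+1)&\beta&(m+q-3,1,m'+1)\\
4&C_y^\le,\ (*)&\beta&C_y^\le&(m+q-2,1,m')&\beta&(m+q-4,2,m')\\
5&C_y^\le,\text{ not }(*)&\alpha&C_y^=&(m+q-2,1,m')&\gamma&(m+q-2,0,m'+2)\\
6&P_{y+1}^\vee&\text{shorten}&\text{none}&(0,1,m')&\text{none}&\\\hline
7&[y,y],\ y\ge1&\text{shorten}&C_y&(m,0,0)&\beta&(m-2,1,0)\\
8&C_y&\beta&P_y&(m-2,1,m')&\gamma&(m-2,0,m'+2)\\
9&P_y&\gamma&C_y&(m,0,m'+2)&\beta&(m-2,1,m'+2)
\end{array}
\]
In rows 3 and 4, if $q=2$ and $C_y\notin\m'$, then $\Delta'_y=P_{y+1}^\vee$, with the same result. In row 6, and whenever the first entry of the result is negative, the sequence of $\m'$ stops at $y+1$. Then $\m^\#$ is $y$-reduced and (B) holds. In all other cases the sequence of $\m'$ is open and stops at $y$, and (A) holds.

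For example, in row 3 let $\epsilon=\varepsilon(y)$. In $\m^\#$ the segments $C_y$ and $C_{y-1}$ have signs $-\epsilon$ and $\epsilon$. So $(*)$ holds and the move is $\beta$. In $\m'$ the multiplicity $m-1$ of $C_y$ is even. So the sequence takes $C_y^\le$ and replaces $2C_y$ with $\ov{P_y}$, which is again $\beta$.

\emph{Closed sequence, or $a=0$.} Let $m''$ be the multiplicity of $C_{y-1}$ in $\m^\#$. In rows 1 and 2 we have $y\ge1$. The bracket of $[y,y]$ survives exactly when $\Delta_{y-1}=C_{y-1}^=$, $m'=1$ and $(*)$ holds; this is row 2. Condition $(*)$ holds for $\m$ in rows 5--7. On a bad line only row 1 occurs.
\[\small
\begin{array}{c|l|c|c|c|c|c}
&\Delta_y&\text{on }\m&\Delta'_y&\m^\#&\text{on }\m^\#&\text{result}\\\hline
1&[y,y]\text{ cancels}&\alpha&[y,y]&(m,0,m'')&\alpha&(m-1,0,m''+1)\\
&&\text{or }\beta&[y,y]&(m,0,m'')&\beta&(m-2,1,m'')\\
2&[y,y]\text{ survives}&\text{shorten}&C_y^*&(m,0,0)&\alpha&(m-1,0,1)\\
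3&P_y,\ (*)&\beta&P_y&(m,0,m'')&\beta&(m-2,1,m'')\\
4&P_y,\text{ not }(*)&\gamma&C_y^*&(m,0,m'')&\alpha&(m-1,0,m''+1)\\
5&C_y^*,\ q=0&\beta&P_y&(m-1,0,m'')&\alpha&(m-2,0,m''+1)\\
6&C_y^=,\ q>0,\ m>1&\beta&C_y^=&(m+q-1,0,m'')&\beta&(m+q-3,1,m'')\\
7&C_y^=,\ q=2,\ m=1&\text{shorten}&C_y^=&(2,0,m'')&\beta&(0,1,m'')
\end{array}
\]
The segment shortened in row 7 is $P_{y+1}^\vee$. In the cases not listed, $\m$ is $y$-reduced. Below $y$ the two sequences agree, with two harmless exceptions. In row 1 the label of a term $C_{y-1}^*$ may change. In row 4 with $y=1$ and $m'=0$, the last term $P_1^\vee$ becomes $C_0^\le$. So (A) holds; the signs of $\m_1$ and $\m'_1$ agree by Lemma \ref{lem:sign}, because $d_y$ preserves $\sgn$.
\end{proof}

We now compute $d_{-y}\fd$. In the situation of the second table, $\m_1$ contributes no bracket. In that of the first, it contributes $[-E,-y]$, which is a ``)'' at the very beginning of the list. So $d_{-y}$ acts on $\widehat{\m^\#}$ if it can, and shortens $[-E,-y]$ if not. By \eqref{eq:dual}, in both cases (A) and (B),
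\[
d_{-y}\fd=\widehat{\m'^\#}+\m'_1=\widehat{\m'}=d_{-y}\hat\m .
\]
Since $d_{-y}$ is injective, $\fd=\hat\m$.

\subsection{The remaining cores}
Suppose now that $\m$ is $y$-reduced for all $y>0$. Then its sequence is closed or has $a=0$. In a core, no ``('' precedes the block. So every $C_y\in\m$ with $y>0$ has multiplicity one and satisfies $(*)$; on a bad line there is none. Also, $P_{k+1}^\vee$ cannot occur with $k>0$, and the bracket of the lowest positive segment of length one must cancel. This leaves five families.

In the first four, $\m=\fs_x+\tau$, and $d_{-E},\dots,d_{-x}$ take $\m$ to $\tau$. By \eqref{eq:dual}, it is enough to show that $d_E,\dots,d_x$ take $\fd$ to $\hat\tau$. The duals of the tempered data below are given by \ref{T3}.

\smallskip
(a) \emph{Bad line, $\m=\fs_1+nC_0$ with $n\ge2$ even.} The datum $nC_0$ is $\rho^{n/2}\rtimes\kappa$, so it is fixed by the duality. Hence $\fd=(n-2)C_0+\ov{[0,E]}$. The derivatives shorten $[0,E]$ to $P_1$, and then $\gamma$ gives $nC_0$.

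\smallskip
(b) \emph{$\m=\fs_{z+1}+\sigma_z$ or $\m=\fs_{z+1}+\tau^\epsilon_{n,z}$, with $z>0$.} In the first case $\fd=\sigma_{z-1}+C_E^{\varepsilon(z)}$. In the second, $\fd=\tau^\epsilon_{n,z-1}+C_E^{\varepsilon(z)}$ if $n$ is odd, and $\fd=\tau^{-\epsilon}_{n-1,z-1}+\ov{[0,E]}$ if $n$ is even. The derivatives replace $E$ with $z$, which gives $\hat\tau$.

\smallskip
(c) \emph{$\m=\fs_1+\tau^\epsilon_{n,z}$, with $n\ge2$ if $z\ge1$.} The sign of $\m_1$ is $(-1)^{n+z+1}\epsilon$. If $z=0$, then $\fd=(n-1)C_0+C_E$ with all signs equal to $(-1)^{n+1}\epsilon$, and moves $\alpha$ give $\hat\tau$. Let $z\ge1$, so that $\m^\#=\tau^{-\epsilon}_{n-1,z}$.
\begin{itemize}
\item If $n$ is even, $\fd=\tau^{-\epsilon}_{n-1,z}+C_E$. Moves $\alpha$ turn $C_E$ into a second copy of $C_z$. Then $\beta$ gives $\ov{P_z}$, and $P_z^\vee$ is shortened to $[-z,0]$. The result is $\tau^{-\epsilon}_{n-1,z-1}+\ov{[0,z]}$.
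\item If $n$ is odd, $\fd=\tau^\epsilon_{n-2,z-1}+\ov{[0,z]}+C_E$. Moves $\alpha$ turn $C_E$ into $C_z$. Then $[0,z]$ is shortened to $P_1$, and $\gamma$ gives $\tau^\epsilon_{n,z}$.
\end{itemize}

(d) \emph{$\m=\fs_{1/2}+\tau$, where $\tau$ is $\sigma_z$ with all signs reversed and $z\ge-1/2$.} Here $\fd=\sigma_z+C_E$, where $C_E$ has the sign that $C_z$ has in $\sigma_z$. If $z=-1/2$, moves $\alpha$ take $\fd$ to $0$. Otherwise, as in (c), the derivatives take $\fd$ to $\sigma_{z-1}+\ov{[1/2,z]}$. This is $\hat\tau$, because $d_{-1/2},\dots,d_{-z}$ take it to $\sigma_{z-1}$, and $d_{1/2},\dots,d_z$ take $\tau$ to $\sigma_{z-1}$.

\smallskip
(e) \emph{$\m=\fs_2+\ov{P_1}+nC_0+C_1+\dots+C_z$, where $\varepsilon(0)=\varepsilon(1)$, the later signs alternate, and $z=0$ if $n=0$.} Here $\m^\#$ is $0$ if $n=0$, and is some $\tau^{\pm}_{n',z}$ with $n'$ even otherwise. We have $\m^\circ=\fs_1+\bar nC_0+C_1+\dots+C_z$, where $\bar n\in\{0,1\}$ is the parity of $n$. The definitions give $(\m^\circ)^\#=(\m^\#)^\circ$ and $(\m^\circ)_1=(\m_1)^\circ$.

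By \eqref{eq:dual}, $\hat\m$ is $y$-reduced for all $y<0$, so none of its segments has a negative end. The same holds for $\fd$, by \ref{T3}. Lemma \ref{lem:zero} and (H) for $\m^\circ$ now give $(\hat\m)^\circ=\fd^\circ$. As $\hat\m$ and $\fd$ have the same support, they can differ only in the sign of $C_0$, and only if its multiplicity is even and positive. By \ref{T3} this requires $z=0$ and $n>0$. In that case put $\epsilon=\varepsilon(0)$.

If $n$ is odd, $\fd=(n+1)C_0^{-\epsilon}+C_E^\epsilon$. The other candidate, $(n+1)C_0^\epsilon+C_E^\epsilon$, is the dual of a member of (c). So $\hat\m=\fd$.

If $n$ is even, Lemma \ref{lem:theta}(2) gives $\m=\Theta_0(nC_0^\eta)$ for some $\eta$, and we must show that $\eta=-\epsilon$. Put $\Pi=\fs_2+\ov{P_1}+nC_1^{-\epsilon}$. Alternating moves $\gamma$ and $\beta$ give $d_1^n\Pi=\m$, and moves $\alpha$ give $d_1^n(nC_1^\eta)=nC_0^\eta$. The maps $\Theta_0$ and $d_1$ commute, since $\ov{[0,E]}$ does not affect $d_{-1}$. Hence $\Pi=\Theta_0(nC_1^\eta)$. Now let $w=(0,-E,1-E,\dots,-1)$. By \ref{W2},
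\[
J_w(Z[0,E]\rtimes nC_1^\eta)=[nC_1^\eta].
\]
But the standard module of $\Pi$ embeds in $\rho_0\times\rho_{-E}\times\dots\times\rho_{-1}\rtimes nC_1^{-\epsilon}$, so $J_w\Pi$ contains $[nC_1^{-\epsilon}]$. Thus $\eta=-\epsilon$.

\smallskip
This completes the proof of (H) for cores.

\section{Proof in the open case}\label{sec:open}

\subsection{}
We keep the notation of Lemma \ref{lem:split}.

\begin{prop}\label{prop:open}
If $\m\in B_E$ has an open sequence and its core satisfies \textup{(H)}, then so does $\m$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:theta}(2), we know that $\Theta_j\fc^\#=\fc$, and we must show that $\Theta_a\m^\#=\m$.

List the segments of $\fr'$ as $\Lambda_1,\dots,\Lambda_r$ by increasing beginning, the longer one first in case of a tie. Keep each $\Gamma_u^-=[b_u,u-1]$ in the list even if it is empty, and put it ahead of any other copy of itself. The negative part of $\fc^\#$ is at most one segment, of center $-1/2$, and such a segment can be put last in a standard module. Hence each tail $S_{\Lambda_i}\cdots S_{\Lambda_r}\fc^\#$ is $\ov{\Lambda_i}+\dots+\ov{\Lambda_r}+\fc^\#$. In particular
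\[
\Theta_a\m^\#=\Theta_aS_{\Lambda_1}\cdots S_{\Lambda_r}\fc^\#.
\]
We move the operator $\Theta$ to the right by Lemma \ref{lem:exchange}.

Suppose that its index is $u<j$. Then it meets no segment ending at $u-1$ before it reaches $\Gamma_u^-$. Indeed, such a segment would lie in $\fr$ and begin before $b_u$. For $u=a$ this is impossible, as $\Gamma_{a-1}$ does not exist. For $u>a$ the segment would also begin after $b_{u-1}$, contrary to the choice of $\Gamma_{u-1}$. So part (1) of the lemma carries $\Theta_u$ up to $\Gamma_u^-$. No negative segment of the tail that starts with $\Gamma_u^-$ contains $\Gamma_u$. So part (3) replaces $\Theta_uS_{\Gamma_u^-}$ with $S_{\Gamma_u}\Theta_{u+1}$.

Once the index is $j$, the same argument shows that any remaining segment ending at $j-1$ begins at $b_j$ or later. Being negative, it must be $P_j^\vee$, with $b_j=-j$. The tail after it contains the segment $P_j^\vee$ of $\fc^\#$, and no negative segment that begins earlier. So this tail is in the image of $S_{P_j^\vee}$, and part (2) applies. Part (1) applies to all other segments.

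At the end we have the segments of $\fr$, in order of increasing beginning, followed by $\Theta_j\fc^\#=\fc$. Thus $\Theta_a\m^\#\into\lambda(\fr)\rtimes\fc$, and Lemma \ref{lem:core}(1) gives $\Theta_a\m^\#=\m$.
\end{proof}

\begin{ex}
Take the example in the introduction of \cite{LM}, namely $\m=\ov{[1,3]}+\ov{[0,2]}+\ov{[2,2]}+\ov{[0,1]}+C_1^{+1}$ on a good line, with $E=3$. Its core is $\fc=\fs_2+C_1^{+1}=\Theta_1(C_0^{+1})$. We have $a=-1$, and the proof reads
\begin{align*}
\Theta_{-1}\m^\#&=\Theta_{-1}S_{[-2,-2]}S_{[-2,-2]}S_{[-1,0]}S_{[-1,-1]}(C_0^{+1})\\
&=S_{[-2,-1]}S_{[-2,-2]}S_{[-1,0]}\Theta_0S_{[-1,-1]}(C_0^{+1})\\
&=S_{[-2,-1]}S_{[-2,-2]}S_{[-1,0]}S_{[-1,0]}\Theta_1(C_0^{+1})=\m.
\end{align*}
\end{ex}

\section{Proof in the closed case}\label{sec:closed}

\subsection{Adding a centered segment}
The line is now good. The standard modules of the elements of $B_{<E}$ form a basis of the group spanned by $B_{<E}$. For $\epsilon=\pm1$, let $A_\epsilon$ be the linear map that sends the standard module of $\m\in B_{<E}$ to that of $\m+C_E^\epsilon$.

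\begin{lem}\label{lem:A}
\begin{enumerate}
\item The map $A_\epsilon$ commutes with $J_y$ for $|y|<E$.
\item The class $A_\epsilon[\m]$ is $[\m+C_E^\epsilon]$ plus a combination of classes $[\Pi]$ with $\Pi\in B_E$ and $\|\Pi^{<0}\|>\|\m^{<0}\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta$ be supported in $(-E,E)$. Then $A_\epsilon$ commutes with $X\mapsto L(\Delta)\rtimes X$. This holds by definition if $\Delta$ is negative, by \ref{W3} if it is positive, and by \ref{T1} if it is centered. So $A_\epsilon$ commutes with $X\mapsto Y\rtimes X$ for every $Y$ supported in $(-E,E)$.

By \ref{W2} and \ref{T1}, it is therefore enough to check (1) on tempered data in which $C_y$ has multiplicity at most $2$. There it holds because the formulas \ref{T2} involve only $C_y$ and $C_{y-1}$.

We also have $A_\epsilon(L(\n)\rtimes\tau)=L(\n)\rtimes(\tau+C_E^\epsilon)$. So (2) follows from \ref{N2}, by descending induction on $\|\n\|$ among the data with a given support.
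\end{proof}

\subsection{End of the proof}

\begin{prop}\label{prop:closed}
Fix the support of an element of $B_E$, and let $\mathcal F$ be the set of data with this support whose sequence is closed. Suppose that \textup{(H)} holds for the other data with this support, and for the cores of the elements of $\mathcal F$. Then \textup{(H)} holds on $\mathcal F$.
\end{prop}

\begin{proof}
For $\m\in\mathcal F$, let $\psi\m$ be the dual of $\widehat{\m^\#}+\m_1$. We must show that $\psi$ is the identity.

The dual of a datum with this support and an open sequence does not contain $C_E$, so $\psi\m\in\mathcal F$. By \eqref{eq:closed}, $\psi\m$ determines $\fr$, $\fc^\#$ and $\fc_1$. It therefore determines $\fc$ by (H), and $\m$ by Lemma \ref{lem:core}(1). So $\psi$ is a permutation of the finite set $\mathcal F$. It now suffices to prove that the lexicographically ordered pair
\[
\nu(\m)=\bigl(\|\fr(\m)\|,\ \|\widehat{\fc(\m)}^{<0}\|\bigr)
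\]
satisfies $\nu(\psi\m)>\nu(\m)$ whenever $\psi\m\ne\m$.

Fix $\m$, write $\m_1=C_E^\epsilon$, and let $\theta$ be the conjugate of $A_\epsilon$ by the duality. Write
\[
\theta[\m^\#]=\sum_{\Pi\in B_E}c_\Pi[\Pi].
\]
By Lemma \ref{lem:A}(2), $c_{\psi\m}=1$. Let $w$ have its letters in $(-E,E)$, with $\|w\|\le\|\fr\|$. By Lemma \ref{lem:A}(1) and \ref{W3}, $\theta$ commutes with $J_w$. Since $\m^\#=\ov\fr+\fc^\#$ with $\fc^\#$ tempered, Lemma \ref{lem:lead} gives
\begin{equation}\label{eq:one}
J_w\theta[\m^\#]=\mu_w(L(\fr))\,\theta[\fc^\#].
\end{equation}
On the other hand, let $\nu_0$ be the least value of $\|\fr(\Pi)\|$ with $c_\Pi\ne0$. For $\|w\|=\nu_0$, Lemma \ref{lem:core}(2) gives
\begin{equation}\label{eq:two}
J_w\theta[\m^\#]=\sum_{\|\fr(\Pi)\|=\nu_0}c_\Pi\,\mu_w\bigl(L(\fr(\Pi))\bigr)\,[\fc(\Pi)].
\end{equation}
The pairs $(\fr(\Pi),\fc(\Pi))$ are distinct. So by \ref{G1} the nonzero terms of this sum are linearly independent as functions of $w$, and the sum is not identically zero. Since \eqref{eq:one} vanishes for $\|w\|<\|\fr\|$, we get $\nu_0\ge\|\fr\|$. In particular $\|\fr(\psi\m)\|\ge\|\fr\|$.

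Suppose that equality holds. Comparing \eqref{eq:one} with \eqref{eq:two}, we see that $\fr(\psi\m)=\fr$ and that $\fc(\psi\m)$ occurs in $\theta[\fc^\#]$. So the dual of $\fc(\psi\m)$ occurs in $A_\epsilon[\widehat{\fc^\#}]$. By Lemma \ref{lem:A}(2), this dual is either $\widehat{\fc^\#}+C_E^\epsilon=\hat\fc$, or has a negative part with larger $\|\cdot\|$ than that of $\hat\fc$. In the first case $\psi\m=\m$, and in the second $\nu(\psi\m)>\nu(\m)$.
\end{proof}

Section \ref{sec:cores} and Propositions \ref{prop:open} and \ref{prop:closed} complete the induction on the size. This proves Theorem \ref{thm:stable}, and with it Theorem \ref{thm:main}.

\end{document}
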